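\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{All Fourier invariant projections from theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be the automorphism $u\mapsto v$, $v\mapsto u^{-1}$ of the rotation algebra $A_\alpha$. Boca used theta functions to construct $\sigma$-invariant projections of trace $\alpha$, and of trace $q\alpha-p$ when $p$ is a square modulo $q$ and $0<q\alpha-p<0.942/q$. We construct such projections for all integers $p$ and $q\ne0$, on the whole interval $0<q\alpha-p<1$. For irrational $\alpha$ we prove that every non-zero projection of the fixed point algebra $A_\alpha^\sigma$ is unitarily equivalent, in $A_\alpha^\sigma$, to an orthogonal sum of two projections built from theta functions.
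\end{abstract}

\maketitle

The rotation algebra $A_\alpha$ has unitary generators $u,v$ with $uv=e^{2\pi i\alpha}vu$, and a canonical trace $\tau$. We index its monomials by $\Lambda=\Z[i]$, writing $w_{m+in}=e^{-\pi i\alpha mn}u^mv^n$, so that
\begin{equation}\label{weyl}
w_\lambda w_\mu=e^{\pi i\alpha\operatorname{Im}(\bar\lambda\mu)}w_{\lambda+\mu},\qquad \lambda,\mu\in\Lambda .
\end{equation}
The Fourier automorphism is then $\sigma(w_\lambda)=w_{i\lambda}$. Its fixed point algebra is denoted by $A_\alpha^\sigma$.

Boca \cite{Bo} obtained projections in $A_\alpha^\sigma$ from Gaussian vectors $f$ in Rieffel's bimodules \cite{R}. The construction requires the inner product $\langle f,f\rangle_{D^\perp}$ to be invertible. He proved this for $f=e^{-\pi x^2}$ and $0<\alpha\le0.942$, which gives a projection of trace $\alpha$. With the vector $e^{-\pi x^2}(1+\sqrt q\,\delta_0)$ on $\R\times\Z_q$ he reached the trace $q\alpha-p$, provided that
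\begin{equation}\label{boca}
p\ \text{is a square modulo }q\qquad\text{and}\qquad 0<q\alpha-p<0.942/q .
\end{equation}

The first of these results is now known for $0<\alpha<1$. As Luef \cite{Lu} observed, it amounts to the frame theorem of Lyubarskii \cite{Ly} and Seip--Wallst\'en \cite{SW}. The resulting field of projections is studied in \cite{W2}. Walters constructed invariant projections of trace $q|q\alpha-p|$ when this number lies in $(0,1)$ \cite{W1}. He also showed that for irrational $\alpha$ every number in $(\Z+\Z\alpha)\cap(0,1)$ is the trace of some invariant projection \cite{W3}. For such $\alpha$, Echterhoff, L\"uck, Phillips and Walters \cite{ELPW} proved that $A_\alpha^\sigma$ is an AF algebra with $K_0=\Z^9$. Polishchuk \cite{P2} computed the same group through equivariant sheaves on an elliptic curve. These results classify the projections of $A_\alpha^\sigma$, but do not say which of them come from theta functions. Gaussians on $\R\times\Z_q$ without the symmetry $\sigma$ are considered in \cite{DJLL}.

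Our purpose is to show that the theta function method reaches every trace and, for irrational $\alpha$, every projection. A \emph{block of level} $s\in\Q$ is a finite-dimensional Hilbert space $W$ with unitaries $\rho_\lambda$, $\lambda\in\Lambda$, which satisfy \eqref{weyl} with $s$ in place of $\alpha$, and a unitary $R$ with
$$R\rho_\lambda R^{-1}=\rho_{i\lambda},\qquad R^4=1 .$$
A \emph{system} $(W,c)$ is a finite orthogonal sum $W=\bigoplus W_j$ of blocks of levels $s_j$, with a non-zero vector $c=(c_j)$ fixed by $R$. It defines the operator-valued theta function
\begin{equation}\label{Theta}
\Theta_\alpha(c)=\sum_j\sum_{\lambda\in\Lambda}e^{-\frac\pi2|\alpha-s_j||\lambda|^2}\langle c_j,\rho_\lambda c_j\rangle\,w_\lambda\ \in A_\alpha^\sigma .
\end{equation}
Suppose that all $s_j<\alpha$ and that the Gaussian vector attached to $c$ satisfies the invertibility condition above. We then call the support projection $e_\alpha(c)$ of $\Theta_\alpha(c)$ a \emph{positive theta projection}. \emph{Negative} ones are defined symmetrically, with all $s_j>\alpha$. In Section 1 we give the precise definitions and translate invertibility into a condition on a vector bundle over $\C/\Lambda$.

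In Section 2 we remove both restrictions in \eqref{boca}. Theorem \ref{range} says the following.
\begin{quote}\itshape
For all integers $p$ and $q\neq0$ there is one block, of level $p/q$, and one vector $c$ such that $e_\alpha(c)\in A_\alpha^\sigma$ is a theta projection of trace $q\alpha-p$ for every real $\alpha$ with $0<q\alpha-p<1$. It depends continuously on $\alpha$.
\end{quote}
This interval is the largest possible. For coprime $p,q$ the vector is explicit (Proposition \ref{coprime}). Its choice matters: for $p/q=1/3$ Boca's vector works on exactly half of the interval.

Section 3 passes from traces to equivalence classes, and proves Theorem \ref{all}.
\begin{quote}\itshape
If $\alpha\in(0,1)$ is irrational, every non-zero projection of $A_\alpha^\sigma$ is unitarily equivalent in $A_\alpha^\sigma$ to $e_++e_-$, where $e_+$ is a positive theta projection, $e_-$ is a negative one, and $e_+e_-=0$.
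\end{quote}
One summand does not suffice, and irrationality cannot be dropped. The systems in this theorem are obtained by an existence argument, not by a closed formula.

The idea of replacing Heisenberg modules by bundles on an elliptic curve is due to Polishchuk and Schwarz \cite{PS,P1}, and in the equivariant case to Polishchuk \cite{P2}. We prove directly the part of this correspondence that we use, since we need it for all real $\alpha$ and with uniform bounds.

\section{Constructing theta projections in $A_\alpha^\sigma$}

For $\gamma\in\R$, $\lambda\in\C$ and a function $F$ on $\C$, put
$$(T^\gamma_\lambda F)(z)=e^{\pi\gamma(\bar\lambda z-|\lambda|^2/2)}F(z-\lambda).$$
These operators satisfy \eqref{weyl} with $\gamma$ in place of $\alpha$. For $\gamma>0$ they are unitary on the Fock space $\FF_\gamma$ of entire functions with $\|F\|^2=\gamma\int_\C|F|^2e^{-\pi\gamma|z|^2}<\infty$, and
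$$\langle F,T^\gamma_\lambda1\rangle=e^{-\pi\gamma|\lambda|^2/2}F(\lambda).$$

Let $(W,c)$ be a system with $\gamma_j=\alpha-s_j>0$ for all $j$. Then $A_\alpha$ acts on
$$\HH=\bigoplus_j\FF_{\gamma_j}\otimes W_j\qquad\text{by}\qquad w_\lambda\mapsto\pi_\lambda=\bigoplus_jT_\lambda^{\gamma_j}\otimes\rho_\lambda .$$
We regard $c$ as a constant function in $\HH$. With $\ell(F)=\langle F(0),c\rangle$ we have
\begin{equation}\label{ell}
\langle F,\pi_\lambda c\rangle=\ell(\pi_\lambda^{-1}F).
\end{equation}
Define $D:L^2(A_\alpha,\tau)\to\HH$ by $Dw_\lambda=\pi_\lambda c$. This is a map of left modules, bounded because $\langle c,\pi_\lambda c\rangle$ is summable. Its adjoint is $D^*F=\sum_\lambda\langle F,\pi_\lambda c\rangle w_\lambda$. Hence $D^*D$ is right multiplication by $D^*c=\Theta_\alpha(c)$, and $\Theta_\alpha(c)\ge0$.

We call the system \emph{admissible at} $\alpha$ if $S=DD^*$ is invertible. For $W=\C^q$ the Bargmann transform identifies $\HH$ with $L^2(\R\times\Z_q)$. Up to positive factors it takes $c$ to $f=e^{-\pi x^2}c(k)$ and $S$ to $\langle f,f\rangle_{D^\perp}$, so this is the condition of \cite{Bo}. The next lemma is a form of Rieffel's construction.

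\begin{lem}\label{proj}
If $(W,c)$ is admissible, the support projection $e=e_\alpha(c)$ of $\Theta_\alpha(c)$ lies in $A_\alpha^\sigma$, the range of $D^*$ is $L^2(A_\alpha,\tau)e$, and $\tau(e)=\sum_j(\alpha-s_j)\dim W_j$.
\end{lem}

\begin{proof}
The non-zero spectrum of $\Theta_\alpha(c)$ is the spectrum of $S$, so $e$ is a continuous function of $\Theta_\alpha(c)$. Right multiplication by $e$ is $D^*S^{-1}D$. This gives the range of $D^*$, and also $\tau(e)=\|h\|^2$ for $h=(h_j)=S^{-1/2}c$.

As $S$ commutes with the $\pi_\lambda$, we have $\sum_\lambda|\langle F,\pi_\lambda h\rangle|^2=\|F\|^2$. Take $F=T^{\gamma_j}_z1\otimes b$ and sum over an orthonormal basis of vectors $b\in W_j$. This yields
$$\sum_\lambda|h_j(z-\lambda)|^2e^{-\pi\gamma_j|z-\lambda|^2}=\dim W_j .$$
Integration over the unit square gives $\|h_j\|^2=\gamma_j\dim W_j$.
\end{proof}

These are the positive theta projections. The conjugate-linear isomorphism $J:A_{-\alpha}\to A_\alpha$, $J(w_\lambda)=w_\lambda$, commutes with $\sigma$. It sends $\Theta_{-\alpha}(c)$ to $\Theta_\alpha(\bar c)$, where the conjugate system $(\overline W,\bar c)$ has levels $-s_j$. The negative theta projections of $A_\alpha$ are by definition the images under $J$ of the positive ones of $A_{-\alpha}$.

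Let $E=\C/\Lambda$, with origin $o$, and let $G=\{\pm1,\pm i\}$ act on $E$ by multiplication. Bundles on $E$ are holomorphic unless called smooth, and a $G$-bundle is an equivariant one. The slope of $Y$ is $\mu(Y)=\deg Y/\rk Y$. Stability always refers to the bundle without its $G$-action. We use the following classical facts (\cite{At}, \cite[Ch.~14]{P3}).
\begin{itemize}
\item[(E1)] Every bundle is a direct sum of semistable bundles, whose slopes we call \emph{its slopes}. The semistable bundles of one slope form an abelian category whose simple objects are the stable ones.
\item[(E2)] An indecomposable bundle is stable if and only if its rank and degree are coprime. Stable bundles of given rank and degree are classified by their determinants. Any two of them differ by a twist with a line bundle of degree $0$.
\item[(E3)] $\Ext^1(X,Y)=\Hom(Y,X)^*$, and $\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$ equals $\rk X\deg Y-\rk Y\deg X$.
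\item[(E4)] If $\Hom(U,Y)=0$ for some $U\ne0$ with $\mu(U)=\mu(Y)$, then $Y$ is semistable. If $Y$ is semistable, then $\Hom(U,Y)=0$ for all but finitely many stable $U$ of slope $\mu(Y)$.
\end{itemize}
Here (E4) follows from (E3) and (E1).

For a block of level $s$, the operators $T_\lambda^{-s}\otimes\rho_\lambda$ form an ordinary action of $\Lambda$. The invariant local holomorphic $W$-valued functions are the sections of a bundle $\VV(W)$ on $E$. It has the hermitian metric $|F|^2e^{\pi s|z|^2}$, and therefore slope $-s$. The operator $F\mapsto RF(-iz)$ makes it a $G$-bundle.

\begin{lem}\label{blocks}
The $G$-bundles $\VV(W)$, with $W$ a block of level $s$, are up to isomorphism exactly the $G$-bundles which are direct sums of stable bundles of slope $-s$.
\end{lem}

\begin{proof}
Ignore $R$ at first. A morphism $\VV(W)\to\VV(W')$ between equal levels is a bounded entire matrix function. It is therefore a constant intertwiner. If $s=p/q$ in lowest terms, an irreducible $\rho$ has dimension $q$, so it gives an indecomposable bundle of rank $q$ and degree $-p$. By (E2) this bundle is stable, and multiplying $\rho$ by unitary characters of $\Lambda$ gives all stable bundles of this slope.

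For the same reason, a $G$-action on $\VV(W)$ is given by a constant matrix $R$ with $R\rho_\lambda R^{-1}=\rho_{i\lambda}$ and $R^4=1$. Averaging the inner product over the powers of $R$ makes $R$ unitary and keeps the $\rho_\lambda$ unitary.
\end{proof}

For a system put $V=\VV(W)=\bigoplus\VV(W_j)$. The functional $\ell$ is an equivariant surjection from $V$ onto the skyscraper sheaf $\OO_o$. Its kernel is a $G$-bundle:
\begin{equation}\label{hecke}
0\to V_c\to V\xrightarrow{\ \ell\ }\OO_o\to0,\qquad \rk V_c=\rk V,\quad \deg V_c=\deg V-1 .
\end{equation}
Conversely, every equivariant surjection $V\to\OO_o$ comes from an $R$-fixed vector $c\ne0$.

\begin{prop}\label{crit}
A system with all levels less than $\alpha$ is admissible at $\alpha$ if and only if all slopes of $V_c$ are less than $-\alpha$. On the open interval of such $\alpha$, the projections $e_\alpha(c)$ form a continuous section of the field $(A_\alpha)$.
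\end{prop}

\begin{proof}
For a hermitian bundle $Y$ on $E$, let $L^2_\alpha(Y)$ consist of the sections $f$ of its pull-back to $\C$ with $\|f\|_Y^2=\int|f|^2e^{-\pi\alpha|z|^2}<\infty$. A change of metric gives an equivalent norm. The holomorphic elements of $L^2_\alpha(V)$ form $\HH$.

If all slopes of $Y$ are less than $-\alpha$, then
\begin{equation}\label{dbar}
\|f\|_Y\le C\|\db f\|_Y\qquad\text{for smooth }f\in L_\alpha^2(Y).
\end{equation}
By cutting off, it suffices to treat compactly supported $f$. If $Y$ is stable of slope $-s$, the weight is $e^{\pi(s-\alpha)|z|^2}$. Integration by parts gives
$$\|\db f\|^2=\|\db^*f\|^2+\pi(s-\alpha)\|f\|^2,$$
where $\db=\partial/\partial\bar z$. The estimate passes to extensions, since in a smooth splitting $\db(f_1,f_2)=(\db f_1+\beta f_2,\db f_2)$ with $\beta$ bounded. This proves \eqref{dbar}, with $C$ locally bounded in $\alpha$.

Assume that the slopes of $V_c$ are less than $-\alpha$. Fix a smooth $\psi$ supported in $|z|<1/2$ and equal to $1$ near $0$, and put $b=\psi c/|c|^2$. Given $F\in\HH$, set
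$$a_\lambda=\langle F,\pi_\lambda c\rangle,\qquad f=F-\sum_\lambda a_\lambda\pi_\lambda b .$$
Near each lattice point $f$ is holomorphic, and by \eqref{ell} it is a section of $V_c$ there. Metrics on $V_c$ and $V$ are comparable away from $o$. Together with the maximum principle on small discs around the lattice points, this gives $f\in L_\alpha^2(V_c)$. Also $\db f=-\sum a_\lambda\pi_\lambda\db b$ is supported on disjoint annuli which stay away from $\Lambda$. Hence
$$\|f\|_V\le C_1\|f\|_{V_c}\le C_2\|\db f\|_{V_c}\le C_3\|(a_\lambda)\|_{\ell^2}.$$
It follows that $\|F\|\le C_4\|D^*F\|$, so $S$ is invertible. The constant $C_4$ is locally bounded in $\alpha$. Thus $e_\alpha(c)$ is locally a fixed continuous function of the continuous section $\Theta_\alpha(c)$.

Conversely, suppose that $V_c$ has a stable subbundle of slope $-s\ge-\alpha$. In the model of Lemma \ref{blocks}, a constant vector is a section of its pull-back, with weighted pointwise norm proportional to $e^{-\pi(\alpha-s)|z|^2/2}$. Its image is an entire $W$-valued function $F\neq0$ with $\ell(\pi_\lambda^{-1}F)=0$ for all $\lambda$. If $s<\alpha$, then $F\in\ker D^*$.

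If $s=\alpha$, the weighted pointwise norm of $F$ is bounded, and bounded below away from $\Lambda$. Let $\psi_n=\psi(z/n)$, and let $F_n$ be the orthogonal projection of $\psi_nF$ on $\HH$. H\"ormander's estimate for the Gaussian weight gives
$$\|F_n-\psi_nF\|\le C\|\db(\psi_nF)\|=O(1),$$
so $\|F_n\|\to\infty$. On the other hand \eqref{ell} still holds for $F$, the integral being absolutely convergent. Therefore, for some $\eta>0$,
$$|\langle F_n,\pi_\lambda c\rangle|=|\langle(\psi_n-\psi_n(\lambda))F,\pi_\lambda c\rangle|\le C\int_\C|\psi_n(\lambda+z)-\psi_n(\lambda)|e^{-\eta|z|^2}.$$
For fixed $z$ the differences are $O(|z|/n)$, and only $O(n^2)$ of them are non-zero. Minkowski's inequality gives $\|D^*F_n\|=O(1)$, so $S$ is not invertible.
\end{proof}

\begin{cor}\label{sub}
Let $(W^0,c^0)$ be admissible at $\alpha$, and let $W$ be a sum of blocks of levels less than $\alpha$. Let $f:\VV(W)\to\VV(W^0)$ be an equivariant surjection whose kernel has all slopes less than $-\alpha$. Define $c\in W$ by $\ell=\ell^0\circ f$. Then $(W,c)$ is admissible and $e_\alpha(c)\le e_\alpha(c^0)$.
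\end{cor}

\begin{proof}
The bundle $V_c$ is an extension of $\VV(W^0)_{c^0}$ by $\ker f$, so Proposition \ref{crit} applies. The map $f$ sends $\HH$ into $\HH^0$ and commutes with the $\pi_\lambda$. Hence $D^*F=(D^0)^*(fF)$ by \eqref{ell}, and Lemma \ref{proj} gives the inequality.
\end{proof}

\begin{remark}
Let $\delta$ be the derivation $w_\lambda\mapsto\lambda w_\lambda$. Then $\delta(\Theta_\alpha(c))=D^*(zc)$ lies in $L^2(A_\alpha,\tau)e$. Holomorphic functional calculus gives $e=x\Theta_\alpha(c)$ with $x$ smooth, so $\delta(e)(1-e)=0$. Theta projections therefore solve the self-duality or anti-self-duality equation of \cite{DKL}.
\end{remark}

\section{Existence of theta projections of trace $q\alpha-p$ for $0<q\alpha-p<1$}

By Proposition \ref{crit} and \eqref{hecke}, a block of dimension $q$ and level $p/q$ is admissible on the whole interval $0<q\alpha-p<1$ exactly when $V_c$ is semistable. We have to achieve this with an eigenvector $c$ of $R$.

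There are eight pairs $(g,x)$ with $1\ne g\in G$, $x\in E$ and $gx=x$. For a $G$-bundle $Y$ let $t_Y(g,x)$ be the trace of $g$ on the fibre at $x$, and put
$$\xi(Y)=\big(t_Y(g,x)\big)_{g,x}\in\Z[i]^8 .$$
This vector is additive in $Y$. It vanishes on the \emph{induced} bundles $\bigoplus_{g\in G}g^*X$. Set $\chi(X,Y)=\dim\Hom_G(X,Y)-\dim\Ext^1_G(X,Y)$. By (E3) and the holomorphic Lefschetz formula \cite{AB},
\begin{equation}\label{lef}
\chi(X,Y)=\frac{\rk X\deg Y-\rk Y\deg X}4+\frac14\sum_{g,x}\frac{\overline{t_X(g,x)}\,t_Y(g,x)}{1-g^{-1}} .
\end{equation}
Since $\operatorname{Re}(1-g^{-1})^{-1}=\frac12$, we get
\begin{equation}\label{Q}
Q(Y):=\chi(Y,Y)=\tfrac18|\xi(Y)|^2 .
\end{equation}

Call a $G$-bundle \emph{regular} if it is a direct sum of pairwise non-isomorphic stable bundles of one slope. The group $G$ permutes these summands, and
\begin{equation}\label{orbits}
Q(V)=\text{the number of orbits with fewer than four elements}.
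\end{equation}
Indeed, $\End V$ is the permutation representation on the summands. By Serre duality $\Ext^1(V,V)$ is its twist by a faithful character of $G$. Every orbit contributes one invariant to the first space, and only the free orbits contribute one to the second.

For a system $(W,c)$ let $h_k$ be the multiplicity of the eigenvalue $(-i)^k$ of $R$. Near $o$, a frame of $V_c$ consists of a basis of $c^\perp$ and the section $zc$. So passing from $V$ to $V_c$ lowers $h_0$ by one, raises $h_1$ by one, and changes no other fibre. Since $\sum_{g\ne1}|t_V(g,o)|^2=4\sum h_k^2-(\rk V)^2$, we obtain
\begin{equation}\label{jump}
Q(V_c)=Q(V)+1-h_0+h_1 .
\end{equation}

\begin{lem}\label{top}
If two smooth $G$-bundles have the same rank and the same $\xi$, their degrees agree modulo $4$. If the degrees are equal, they are isomorphic. For holomorphic $G$-bundles the smooth isomorphism can be taken holomorphic near $o$.
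\end{lem}

\begin{proof}
Join the three branch points of the sphere $E/G$ by an arc. Its preimage is a graph with freely permuted edges, whose complement consists of four freely permuted discs. The isotropy representations agree, so there is an equivariant isomorphism near the vertices, holomorphic in the holomorphic case. It extends over the edges because $GL_r(\C)$ is connected. The obstruction to extending it over a disc lies in $\pi_1GL_r(\C)=\Z$, and four times this integer is the difference of the degrees.
\end{proof}

The next lemma is a form of the root theorem for weighted projective lines of genus one \cite{LM}. We include a short proof.

\begin{lem}\label{root}
A $G$-bundle $Y\neq0$ with $Q(Y)\le1$ is smoothly isomorphic to a semistable $G$-bundle.
\end{lem}

\begin{proof}
We may assume that $\dim\End_GY$ is minimal in the smooth isomorphism class of $Y$. Suppose that $Y$ is not semistable. By (E1) and averaging, $Y=Y_+\oplus Y_-$ with non-zero $G$-bundles, all slopes of $Y_+$ being larger than all slopes of $Y_-$. Then $\Hom(Y_+,Y_-)=0=\Ext^1(Y_-,Y_+)$.

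We claim that $\Ext_G^1(Y_+,Y_-)=0$. Let $0\to Y_-\to M\to Y_+\to0$ be a non-split equivariant extension. The identity of $Y_-$ does not extend to $M$, so
$$\dim\End_GM\le\dim\Hom_G(M,Y_-)+\dim\Hom_G(M,Y_+)<\dim\End_GY .$$
As $M$ is smoothly isomorphic to $Y$, this contradicts minimality.

Thus $\chi(Y_+,Y_-)=0$ and $\chi(Y_-,Y_+)\ge0$, whence $Q(Y_+)+Q(Y_-)\le1$. These are non-negative integers, so by \eqref{Q} one of $\xi(Y_\pm)$ vanishes. Now \eqref{lef} and $\mu(Y_+)>\mu(Y_-)$ give $\chi(Y_+,Y_-)<0$, a contradiction.
\end{proof}

\begin{lem}\label{deform}
Let $Z$ be $\OO_o$ or a $G$-line bundle. Let $V$ be regular, and let $f:V\to Z$ be an equivariant surjection whose kernel $Y\ne0$ satisfies $Q(Y)\le1$. Then some regular $G$-bundle smoothly isomorphic to $V$ has an equivariant surjection onto $Z$ with semistable kernel.
\end{lem}

\begin{proof}
By Lemmas \ref{top} and \ref{root} there is an invariant $\End Y$-valued $(0,1)$-form $\beta$, vanishing near $o$, such that $(Y,\db+\beta)$ is semistable. If $Z=\OO_o$, we may regard $\beta$ as $\End V$-valued, since $Y=V$ away from $o$. If $Z$ is a line bundle, we do so by composing with a smooth invariant projection $V\to Y$. For $t\in\C$ the map $f$ is then holomorphic on $V_t=(V,\db+t\beta)$, with kernel $Y_t=(Y,\db+t\beta)$.

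Choose a stable $U$ of slope $\mu(Y)$ with $\Hom(U,Y_1)=0$. The Dolbeault operators of $U^*\otimes Y_t$ form a holomorphic family of Fredholm operators of index $0$, invertible at $t=1$. They are therefore invertible outside a discrete set. By (E4), $Y_t$ is semistable for all small $t\ne0$. In the same way $V_t$ is semistable for small $t$.

Let $X$ be a stable summand of $V$, and let $X_\zeta=(X,\db+\zeta\,d\bar z)$. By Fredholm theory again, the pairs $(\zeta,t)$ near $(0,0)$ with $\Hom(X_\zeta,V_t)\neq0$ form the zero set of one holomorphic function. For $t=0$ it has an isolated zero at $\zeta=0$. By Hurwitz's theorem, for small $t$ some small twist $X_\zeta$ maps non-trivially to $V_t$. The twists obtained from different summands are non-isomorphic. By (E1) and a count of ranks, $V_t$ is their direct sum, so it is regular.
\end{proof}

Let $q\ge1$ and $\gcd(p,q)=1$. The \emph{standard block} of level $p/q$ is $\C^q=\ell^2(\Z_q)$ with
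$$(\rho_1c)(k)=e^{\frac{2\pi ipk}q}c(k),\quad(\rho_ic)(k)=c(k-1),\quad(Rc)(k)=\frac1{\sqrt q}\sum_le^{-\frac{2\pi ipkl}q}c(l).$$
Its bundle is stable. When $p$ is a square modulo $q$, it gives the module of \cite[Section 2]{Bo}. Any eigenvector $c$ of $R$ defines a system, after we divide $R$ by the eigenvalue.

Call an eigenvalue $\varepsilon$ of $R$ \emph{good} if its multiplicity exceeds that of $-i\varepsilon$. A good eigenvalue exists. Otherwise the four multiplicities would be equal, whereas $(R^2c)(k)=c(-k)$ has trace $1$ or $2$. We write
$$\vartheta_{a,0}(z,iq)=\sum_me^{-\pi q(m+a)^2+2\pi i(m+a)z}.$$

\begin{prop}\label{coprime}
{\em (i)} An eigenvector $c$ in the standard block is admissible for all $\alpha$ with $0<q\alpha-p<1$ if and only if
$$\Delta(c,\zeta)=\det\Big[\,\overline{c(k+l)}\ \vartheta_{\frac{pl-k}q,0}(\zeta,iq)\Big]_{k,l\in\Z_q}$$
does not vanish identically in $\zeta$.

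{\em (ii)} Let $\Pi$ be the spectral projection of $R$ for a good eigenvalue. The condition in {\em (i)} holds for all $c\in\Pi\C^q$ outside a proper algebraic subset. For any transcendental number $t$, it holds for
$$c=\Pi\big(t^{(q+1)^k}\big)_{0\le k<q}.$$
\end{prop}

\begin{proof}
(i) For $\zeta\in\R$ define $\rho'_1,\rho'_i$ on $\C^q$ by the formulae above with $p+1$ in place of $p$, and multiply $\rho_i'$ by $e^{2\pi i\zeta/q}$. This gives a sum $U_\zeta$ of stable bundles of slope $-(p+1)/q=\mu(V_c)$. Each summand moves with $\zeta$. By (E4), $V_c$ is semistable if and only if $\Hom(U_\zeta,V_c)=0$ for some $\zeta$.

The morphisms $U_\zeta\to V$ are the matrices $e^{\pi z^2/2q}(\phi_{jk}(z))$ with entire entries such that
\begin{align*}
\phi_{jk}(z+1)&=e^{2\pi i(pj-(p+1)k)/q}\phi_{jk}(z),\\
\phi_{jk}(z+i)&=e^{\pi(1-2i(z+\zeta))/q}\phi_{j-1,k-1}(z).
\end{align*}
They form a space of dimension $q$ by (E3). A basis, indexed by $l\in\Z_q$, is given by
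$$\phi_{k+l,k}(z)=\vartheta_{\frac{pl-k}q,0}(z+\zeta,iq),\qquad k\in\Z_q,$$
the other entries being zero. A morphism takes values in $V_c$ exactly when $\sum_j\overline{c(j)}\phi_{jk}(0)=0$ for all $k$. So $\Hom(U_\zeta,V_c)=0$ means that $\Delta(c,\zeta)\ne0$.

(ii) Divide $R$ by the good eigenvalue, so that $h_0>h_1$. By \eqref{orbits} and \eqref{jump}, $Q(V)=1$ and $Q(V_c)\le1$ for every fixed vector $c\ne0$. Lemma \ref{deform} gives a stable $G$-bundle $V_t$ and an equivariant surjection $V_t\to\OO_o$ with semistable kernel. Since $\chi(V,V_t)=Q(V)=1$, there is a non-zero equivariant map $V\to V_t$. It is an isomorphism by stability. Hence $V_{c_0}$ is semistable for some $c_0\in\Pi\C^q$.

Choose $\zeta\in\Q$ with $\Delta(c_0,\zeta)\ne0$. Then $x\mapsto\overline{\Delta(\Pi x,\zeta)}$ is a non-zero form of degree $q$, which proves the first assertion. The quotients $\vartheta_{a,0}(\zeta,iq)/\vartheta_{0,0}(0,iq)$ with $a,\zeta\in\Q$ are algebraic, by the classical theory of complex multiplication. So the coefficients of this form are algebraic up to a common factor. The substitution $x_k=t^{(q+1)^k}$ sends distinct monomials of degree $q$ to distinct powers of $t$, and the second assertion follows.
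\end{proof}

\begin{thm}\label{range}
Let $p,q\in\Z$ with $q\ne0$. There are a block of level $p/q$ and dimension $|q|$, and a fixed vector $c$ in it, such that $e_\alpha(c)\in A_\alpha^\sigma$ is a theta projection of trace $q\alpha-p$ for every real $\alpha$ with $0<q\alpha-p<1$. These projections depend continuously on $\alpha$.
\end{thm}

\begin{proof}
Using $J$ we may assume that $q>0$. By Lemma \ref{proj} and Proposition \ref{crit}, only admissibility has to be proved.

Let $q$ be odd, and put $n=\gcd(p,q)$. Let $X$ be the bundle of the standard block of level $p/q$. It has odd rank $q/n$. The block $\C^2$ of level $0$, with $\rho_{a+ib}=\operatorname{diag}((-1)^a,(-1)^b)$ and $R$ exchanging the coordinates, gives a $G$-bundle $L_1\oplus L_2$. The stable bundles $X$, $X\otimes L_1$ and $X\otimes L_2$ have distinct determinants.

The ranks of $X$ and $X'=X\otimes(L_1\oplus L_2)$ are not divisible by $4$, so for neither of them are the four numbers $h_k$ equal. Twisting each by a character of $G$, we arrange that $h_0>h_1$ for both. Put
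$$V=\begin{cases}X\oplus I,&n\equiv1\pmod4,\\ X\oplus X'\oplus I,&n\equiv3\pmod4,\end{cases}$$
where $I$ is induced from a sum of $\lfloor n/4\rfloor$ general stable bundles of slope $-p/q$. Then $V$ is regular, of rank $q$ and degree $-p$. The summand $I$ has $h_0=h_1$, so \eqref{orbits} gives $h_0-h_1\ge Q(V)$ for $V$. By \eqref{jump}, $Q(V_c)\le1$ for any fixed vector $c\ne0$. Lemmas \ref{deform} and \ref{blocks} now supply a block and a vector with $V_c$ semistable.

For even $q$ we use induction and a copy of $A_{2\alpha}$ in $A_\alpha$, a device which also appears in \cite{W3}. Let $(W',c')$ be a solution for $(p,q/2)$. The monomials $w_{(1+i)\lambda}$ generate a $\sigma$-invariant copy of $A_{2p/q}$ in $A_{p/q}$. Inducing from it gives a block $W=W'\oplus\rho_1W'$ of level $p/q$, with $R=\sigma\otimes R'$. Take $c=c'$.

Then $\HH=\HH'\oplus\pi_1\HH'$, where $\HH'=\FF_{\alpha-p/q}\otimes W'$. The vector $\pi_\lambda c$ lies in the first summand if $\lambda\in(1+i)\Lambda$, and in the second otherwise. The substitution $z\mapsto(1+i)z$ identifies $\HH'$ and $\pi_{(1+i)\lambda}$ with the space and the operators of $(W',c')$ at $2\alpha$. So $S$ is unitarily equivalent to $S'\oplus S'$. This is invertible, because $(q/2)(2\alpha)-p\in(0,1)$.
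\end{proof}

\begin{rems}
(i) In a standard block $V$ is stable. The slopes of $V_c$ are therefore fractions less than $-p/q$, with denominators at most $q$. Hence every eigenvector is admissible for $0<q\alpha-p<1/q$. In particular, for Boca's own vector the constant $0.942$ in \eqref{boca} can be replaced by $1$.

(ii) For $p/q=1/3$ the eigenvalues of $R$ are $1,-i,-1$. Boca's vector $1+\sqrt3\,\delta_0$ has eigenvalue $1$, and \eqref{jump} gives $Q(V_c)=2$. So $V_c$, which has rank $3$ and degree $-2$, is not stable. Its largest slope must be $-1/2$, and the vector is admissible exactly for $1/3<\alpha<1/2$. The eigenvalue $-1$ is good, so $1-\sqrt3\,\delta_0$ is admissible for $1/3<\alpha<2/3$.
\end{rems}

\section{More on the case of irrational $\alpha$}

In this section $\alpha$ is irrational. We put $d_\alpha(Y)=\deg Y+\alpha\rk Y$, so that $\tau(e_\alpha(c))=d_\alpha(V)$ for an admissible system.

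Let $B=A_\alpha\rtimes_\sigma G$, which is a twisted group $C^*$-algebra of $\Gamma=\Lambda\rtimes G$. Let $\iota:A_\alpha\to B$ be the inclusion, and let $p_0\in B$ be the average of the four group unitaries. The map $x\mapsto xp_0$ identifies $A_\alpha^\sigma$ with $p_0Bp_0$. For a projection $e\in A_\alpha^\sigma$ we write $[e]\in K_0(B)$ for the class of $ep_0$. We scale the canonical trace $\tau_B$ of $B$ so that $\tau_B(1)=4$; then $\tau_B[e]=\tau(e)$. Three known results are needed.
\begin{itemize}
\item[(K1)] The trace maps $K_0(A_\alpha)$ isomorphically onto $\Z+\Z\alpha$ \cite{PV}. Hence $\tau_B$ maps $\iota_*K_0(A_\alpha)$ isomorphically onto $4(\Z+\Z\alpha)$.
\item[(K2)] $B$ is a simple AF algebra with a unique tracial state, and $K_0(B)=\Z^9$ \cite{ELPW}. In particular, projections of $A_\alpha^\sigma$ with the same class in $K_0(B)$ are unitarily equivalent in $A_\alpha^\sigma$.
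\item[(K3)] For a $G$-bundle $Y$, the group $\Gamma$ acts projectively on $L^2_\alpha(Y)$, by the rotations and by the translations multiplied by $e^{\pi\alpha(\bar\lambda z-|\lambda|^2/2)}$. The Dolbeault operator commutes with this action and has an index $\Phi(Y)\in K_0(B)$. This defines an isomorphism $\Phi:K^0_G(E)\to K_0(B)$.
\end{itemize}
Statement (K3) is the twisted Baum--Connes isomorphism for $\Gamma$, and it holds for every real $\alpha$. Indeed, $\Phi$ is Poincar\'e duality \cite{Ka} for the universal proper $\Gamma$-space $\C$, followed by the twisted assembly map. The latter is bijective because $\Gamma$ is amenable (\cite[Thm.~1.1]{HK}, \cite[Section 1]{ELPW}). See \cite{MM} for the formulation with orbifold bundles, and \cite{P2} for a holomorphic counterpart.

For an admissible system we have
\begin{equation}\label{index}
\Phi(V)=[e_\alpha(c)].
\end{equation}
To see this, note that $\db\db^*\ge\pi\min\gamma_j$ on $V$. So $\Phi(V)$ is the class of the kernel of $\db$ in the Hilbert $B$-module of sections. This kernel is contained in $\HH$, and it contains $c$, whose $B$-valued inner product with itself is $4\Theta_\alpha(c)p_0$. The closed submodule generated by $c$ is therefore isomorphic to $Be_\alpha(c)p_0$, and so is complemented. Its complement lies in $\ker D^*=0$.

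We also have, for $y\in K^0_G(E)$,
\begin{equation}\label{flat}
\xi(y)=0\quad\Longrightarrow\quad\Phi(y)\in\iota_*K_0(A_\alpha).
\end{equation}
Indeed, write $y=[Y]-[E\times\C[G]^k]$. Then $\xi(Y)=0$, so the rank of $Y$ is divisible by $4$. By Lemma \ref{top} so is its degree, and $Y$ is smoothly isomorphic to an induced bundle. The index of an induced bundle is induced from $A_\alpha$.

\begin{lem}\label{big}
Let $Z$ be a $G$-line bundle, and let $n\ge1$ and $m$ be integers with $0<4(n\alpha-m)<d_\alpha(Z)<1$. There are a regular $G$-bundle $V$ of rank $4n$ and degree $-4m$ with $\xi(V)=0$, and an equivariant surjection $V\to Z$ whose kernel has all slopes less than $-\alpha$.
\end{lem}

\begin{proof}
Let $X$ be a sum of general stable bundles of slope $-m/n$, of total rank $n$. The bundle $V$ induced from $X$ is regular. The hypothesis gives
$$\deg Z-1<-\alpha<\mu(V)<\deg Z .$$
Hence $\Hom_G(V,Z)=\Hom(X,Z)\ne0$. The image of a non-zero morphism has degree at least $\mu(V)$, so it is all of $Z$. The kernel $Y$ has $\xi(Y)=-\xi(Z)$, and thus $Q(Y)=1$. By Lemma \ref{deform} we may assume $Y$ semistable. Finally $d_\alpha(Y)=4(n\alpha-m)-d_\alpha(Z)<0$.
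\end{proof}

Let now $\alpha\in(0,1)$. Starting from $[0,1]$, split the current interval at the mediant of its endpoints and keep the part containing $\alpha$. Let $r_n=p_n/q_n$, $n\ge1$, be the successive distinct left endpoints. By the elementary properties of Farey fractions, $q_n\to\infty$ and $0<q_n\alpha-p_n\to0$, and
\begin{equation}\label{best}
\text{no fraction in $(r_n,\alpha)$ has denominator at most $q_n$.}
\end{equation}
Let $\Xi_s$ be the set of vectors $\xi(X)$, where $X$ is a stable $G$-bundle of slope $-s$. Let $\Xi_\infty$ be the set of vectors lying in $\Xi_{r_n}$ for infinitely many $n$. We show in the appendix that every element of $\xi(K_G^0(E))$ is a finite sum of elements of $\Xi_\infty$. The next lemma lets us add any of these vectors at an arbitrarily small cost in trace.

\begin{lem}\label{small}
Let $V$ be a $G$-bundle with all slopes greater than $-\alpha$. Let $f:V\to Z$ be an equivariant surjection onto a $G$-line bundle, whose kernel $Y\ne0$ has all slopes less than $-\alpha$. If $n$ is large, then every stable $G$-bundle $X$ of slope $-r_n$ has an equivariant map $f':X\to Z$ such that the kernel of $f+f':V\oplus X\to Z$ has all slopes less than $-\alpha$.
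\end{lem}

\begin{proof}
Since $Q(X)=1$, the vector $\xi(X)$ is bounded. So \eqref{lef} gives
$$4\chi(X,Y)=q_nd_\alpha(Y)-(q_n\alpha-p_n)\rk Y+O(1)\longrightarrow-\infty .$$
Thus $\Ext_G^1(X,Y)\ne0$ for large $n$. Also $\Ext^1(X,V)=0$ once $-r_n$ is below all slopes of $V$. The connecting map $\Hom_G(X,Z)\to\Ext^1_G(X,Y)$ is then onto, and we choose $f'$ with non-zero image. The kernel $Y'$ of $f+f'$ is an extension
$$0\to Y\to Y'\to X\to0$$
with no equivariant splitting. By averaging, it has no splitting at all.

There is $\eta>0$ such that $d_\alpha(N_1)\le-\eta$ for every non-zero subsheaf $N_1\subset Y$. Take $n$ so large that $d_\alpha(X)<\eta$. Suppose that $N\subset Y'$ is a subbundle with $d_\alpha(N)>0$. Let $N_1=N\cap Y$, and let $N_2$ be the image of $N$ in $X$. Then $d_\alpha(N_2)>0$, so $-\mu(N_2)\in[r_n,\alpha)$. By \eqref{best} and the stability of $X$, we get $N_2=X$. Hence $d_\alpha(N_1)>-\eta$, and $N_1=0$. Thus $N$ splits the extension, a contradiction. Since $\alpha$ is irrational, all slopes of $Y'$ are less than $-\alpha$.
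\end{proof}

Two one-dimensional systems will keep $e_+$ and $e_-$ apart. Both have $R=1$ and $c=1$. The first has level $0$ and $\rho_\lambda=1$, so its bundle is $\OO$. It is admissible at $\alpha$ and gives Boca's projection of trace $\alpha$, which we call $P_+$. The second has level $-1$ and
$$\rho_{a+ib}=\epsilon(a+ib)=(-1)^{a+b+ab}.$$
Its bundle $Z_1$ has degree $1$. It is admissible at $-\alpha$, and applying $J$ gives a negative theta projection $P_-\in A_\alpha^\sigma$ of trace $1-\alpha$.

\begin{lem}\label{orth}
$P_++P_-=1$.
\end{lem}

\begin{proof}
The traces add up to $1$, so it is enough to show that
$$\Big(\sum_\lambda e^{-\frac\pi2\alpha|\lambda|^2}w_\lambda\Big)\Big(\sum_\mu\epsilon(\mu)e^{-\frac\pi2(1-\alpha)|\mu|^2}w_\mu\Big)=0 .$$
By \eqref{weyl} the coefficient of $w_\nu$ is $e^{-\frac\pi2\alpha|\nu|^2}K(\alpha\bar\nu)$, where
$$K(z)=\sum_\mu\epsilon(\mu)e^{-\frac\pi2|\mu|^2+\pi\mu z}=\sum_\mu\epsilon(\mu)(T^1_\mu1)(z).$$
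The vanishing of $K$ goes back to Perelomov \cite{Pe}, and can be seen as follows. The function $K$ is even, and it is a section of $Z_1$. For $\lambda=1,i,1+i$, invariance gives $K(\lambda/2)=\epsilon(\lambda)K(-\lambda/2)=-K(\lambda/2)$. A section of a line bundle of degree $1$ with three zeros is zero.
\end{proof}

\begin{thm}\label{all}
Let $\alpha\in(0,1)$ be irrational, and let $P\ne0$ be a projection in $A_\alpha^\sigma$. There are a positive theta projection $e_+\le P_+$, a negative theta projection $e_-\le1-P_+$, and a unitary $U\in A_\alpha^\sigma$ such that
$$UPU^*=e_++e_- .$$
\end{thm}

\begin{proof}
By Lemma \ref{orth} we may assume that $P\ne1$. Write $\tau(P)=q\alpha-p\in(0,1)$. By (K3), $[P]=\Phi(y)$ for some $y\in K^0_G(E)$. Choose integers $n\ge1$ and $m$ with $4n>q$ and
$$\max\{0,\tau(P)+\alpha-1\}<4(n\alpha-m)<\min\{\alpha,\tau(P)\}.$$
Lemma \ref{big}, with $Z=\OO$, gives a regular bundle $V_0$ with $\xi(V_0)=0$ and a surjection $V_0\to\OO$.

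By Proposition \ref{gen}, $\xi(y)=\xi_1+\dots+\xi_k$ with $\xi_j\in\Xi_\infty$. Apply Lemma \ref{small} $k$ times, adjoining stable $G$-bundles $X_j$ with $\xi(X_j)=\xi_j$ and with $d_\alpha(X_j)>0$ as small as we please. We obtain $V=V_0\oplus X_1\oplus\dots\oplus X_k$ with
$$\xi(V)=\xi(y),\qquad\rk V>q,\qquad0<\tau(P)-d_\alpha(V)<1-\alpha ,$$
and an equivariant surjection $V\to\OO$ whose kernel has all slopes less than $-\alpha$. By Lemma \ref{blocks} and Corollary \ref{sub}, this gives a positive theta projection $e_+\le P_+$ of trace $d_\alpha(V)$. By \eqref{index} and \eqref{flat},
$$[P]-[e_+]=\Phi(y-[V])\in\iota_*K_0(A_\alpha).$$

From (K1) we get $\tau(P)-\tau(e_+)=4(m'-n'\alpha)$ for some integers $m',n'$. Here $4n'=\rk V-q>0$, and
$$0<4(m'-n'\alpha)<1-\alpha=d_{-\alpha}(Z_1).$$
Apply Lemma \ref{big} and Corollary \ref{sub} at the parameter $-\alpha$, with $Z=Z_1$, and then apply $J$. This gives a negative theta projection $e_-\le P_-$ of trace $4(m'-n'\alpha)$. The bundle used for it has $\xi=0$, and $J$ extends to the crossed products, respecting $\iota$ and $p_0$. So $[e_-]\in\iota_*K_0(A_\alpha)$, by \eqref{index} and \eqref{flat}.

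The class $[P]-[e_+]-[e_-]$ lies in $\iota_*K_0(A_\alpha)$ and has trace zero. It vanishes by (K1). Lemma \ref{orth} gives $e_+e_-=0$, and (K2) provides the unitary $U$.
\end{proof}

\begin{rems}
(i) Both summands are needed. By Lemma \ref{proj}, a single theta projection of trace $\alpha$ is positive and comes from a one-dimensional block of level $0$. Then $\rho_1=\rho_i=\pm1$, so there are only two such projections. By (K2), $A_\alpha^\sigma$ has infinitely many inequivalent projections of trace $\alpha$.

(ii) The theorem fails for $\alpha=1/q$ with $q\ge3$. The translates of the first Hermite function $z\in\FF_\alpha$ form a frame for $\alpha<1/2$ \cite{GL}. As in Lemma \ref{proj} and \eqref{index}, they give a projection $P\in A_\alpha^\sigma$ of trace $1/q$ with $[P]=\Phi(L)$, where $L$ is $\OO$ twisted by a non-trivial character of $G$. Suppose that $P$ is equivalent to a sum of theta projections. Each block contributes a positive multiple of $1/q$ to the trace, so there is only one block. Its Chern number, which is its dimension with the sign of $\alpha-s$, must equal that of $P$, namely $1$. Then \eqref{index} and the injectivity of $\Phi$ force $R\neq1$ on this one-dimensional block, which contradicts $Rc=c$.
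\end{rems}

\appendix
\section{}

We keep the notation of Section 3 and put $\Xi=\xi(K^0_G(E))$.

\begin{prop}\label{gen}
Every element of $\Xi$ is a finite sum of elements of $\Xi_\infty$.
\end{prop}

\begin{proof}
We show first that $\Xi_0\cup\Xi_1$ generates the group $\Xi$. Every smooth $G$-bundle has an invariant holomorphic structure. A $G$-bundle $Y\ne0$ has an invariant line subbundle, spanned by a $G$-eigenvector in $H^0(Y(ko))$ for large $k$. So $\Xi$ is generated by the vectors $\xi(L)$ of $G$-line bundles.

The difference $\xi(L)-\xi(L(-o))$ depends only on the character of $G$ on the fibre of $L$ at $o$. Every character occurs for some $L$ of degree $0$, so this difference lies in $\Xi_0-\Xi_1$. Modulo such differences, $\xi(L)$ equals $\xi(L(-do))\in\Xi_0$, where $d=\deg L$. This proves the claim.

Next let $s'=p'/q'<s''=p''/q''$ be Farey neighbours with mediant $s$. Let $X''$ be a stable $G$-bundle of slope $-s''$, and let $X$ be the bundle of the standard block of level $s$. By (E3), $\Hom(X'',X)$ is one-dimensional. After twisting $X$ by a character, its generator is equivariant.

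The image of this map and the saturation of the image have rank at most $q''$ and slopes in $[-s'',-s]$. The only fraction in $[s,s'']$ with denominator at most $q''$ is $s''$. Hence the map is injective with saturated image, and we get an exact sequence of $G$-bundles
$$0\to X''\to X\to X'\to0,\qquad\rk X'=q',\quad\deg X'=-p' .$$
A non-zero quotient bundle of $X'$ is a quotient of $X$, so its slope is at least $-s$. No fraction in $(s',s]$ has denominator at most $q'$, so its slope is at least $-s'$. Thus $X'$ is semistable, and therefore stable. This proves $\Xi_{s''}\subset\Xi_s-\Xi_{s'}$. The same argument for the dual bundles gives $\Xi_{s'}\subset\Xi_s-\Xi_{s''}$.

Consequently, if $\Xi_{s'}\cup\Xi_{s''}$ generates $\Xi$, then so do $\Xi_{s'}\cup\Xi_s$ and $\Xi_s\cup\Xi_{s''}$. By induction along the subdivision of $[0,1]$, the set $\Xi_{r_n}\cup\Xi_{r_{n+1}}$ generates $\Xi$ for every $n$. It even generates $\Xi$ as a semigroup, since the vectors $\xi$ of the four twists of a $G$-bundle by characters add up to zero.

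Finally, all the sets $\Xi_s$ lie in the finite set $\{\xi\in\Z[i]^8:|\xi|^2=8\}$, by \eqref{Q} and \eqref{orbits}. Hence $\Xi_{r_n}\subset\Xi_\infty$ for all large $n$.
\end{proof}

\end{document}
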